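\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\xin}{Sp(n,\mb R)}
\newcommand{\meta}{Mp(n,\mb R)}
\newcommand{\diag}{{\rm diag}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\mat}[1]{\begin{pmatrix} #1 \end{pmatrix}}
\begin{document}
\title{Symmetric Matrices and Genuine $L^2$ Functions on the Metaplectic Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of H.~He's decomposition of the odd $L^2$ functions on $\meta$ into matrix coefficients of $(\otimes^p\omega)\otimes(\otimes^{2n+1-p}\omega^*)$, where $\omega$ is the oscillator representation and $p$ has a fixed parity. We use the phase of the Schr\"odinger kernel as a coordinate on the group. The odd $L^2$ functions then become the $L^2$ functions on the vector space of real symmetric $2n\times 2n$ matrices, and the Euclidean Fourier transform turns the decomposition into Sylvester's law of inertia. No compactification, highest weight theory or induced representation is needed. We also deduce the partition of the genuine tempered dual and of the genuine discrete series by signature.
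\end{abstract}

\section{Introduction}

On a compact group, the Peter-Weyl theorem builds the regular representation out of matrix coefficients. On a noncompact semisimple group one expects direct integrals instead. The metaplectic group is remarkable in this respect. The matrix coefficients of just $n+1$ tensor products of oscillator representations divide the genuine half of its regular representation into orthogonal pieces. This was proved by He \cite{he}. Our purpose is to derive it from Fourier analysis on a vector space.

Let $G=\meta$ be the metaplectic double cover of $\xin$, and let $\epsilon$ generate the kernel of the covering. Write $L^2_-(G)$ for the space of $f\in L^2(G)$ that are {\bf odd}, meaning that $f(\epsilon g)=-f(g)$. A representation is {\bf genuine} if $\epsilon$ acts by $-1$. Throughout,
$$m=2n+1=p+q,\qquad \omega_{p,q}=(\otimes^p\omega)\otimes(\otimes^q\omega^*),$$
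where $\omega$ is the oscillator representation. Let $\mc P_{p,q}$ be the algebraic tensor product of the spaces of polynomials in the Fock models of the $m$ factors. Let $\mc M_{p,q}$ be the span of the functions
$$M_{u,v}(g)=(\omega_{p,q}(g)u,v)\qquad(u,v\in\mc P_{p,q}).$$
The main theorem of \cite{he}, Theorem 1.3 there, is the following.

\begin{thm}[Orthogonal Decompositions]\label{main}
Each $\mc M_{p,q}$ lies in $L^2_-(G)$, and its closure $cl(\mc M_{p,q})$ is stable under left and right translations. There are orthogonal direct sums
$$L^2_-(G)=\bigoplus_{p\ odd}cl(\mc M_{p,2n+1-p})=\bigoplus_{p\ even}cl(\mc M_{p,2n+1-p}).$$
\end{thm}

The proof in \cite{he} compactifies $\xin$ to $U(2n)/O(2n)$, using the quadratic form in the exponent of the Fock kernel of $\omega$. It computes the Jacobian of the compactification from a generalized Cartan decomposition (see also \cite{bo}). It then applies Helgason's theorem, determines the $U(2n)$-types of each $\mc M_{p,q}$, and checks that the resulting sets of highest weights form a partition.

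We keep He's idea of using the exponent of the kernel as a coordinate, but we apply it to the Schr\"odinger kernel. The coordinate then ranges over the vector space $E$ of real symmetric $2n\times2n$ matrices, and the amplitude of the kernel cancels the Haar density exactly when there are $2n+1$ factors. Let $\Omega_q\subset E$ be the set of invertible matrices with $q-1$ or $q$ negative eigenvalues.

\begin{thm}\label{fourier}
There is a unitary operator $\Phi:L^2(E)\to L^2_-(G)$, given by the Fourier transform followed by an explicit multiplier, such that for every even $q$
$$cl(\mc M_{p,q})=\Phi(L^2(\Omega_q)).$$
\end{thm}

The sets $\{0\},\{1,2\},\ldots,\{2n-1,2n\}$ partition the possible numbers of negative eigenvalues. This gives the first decomposition in Theorem \ref{main}, and complex conjugation gives the second. Apart from basic real analysis and linear algebra, the proof uses only the standard formulas for $\omega$ and the $KAK$ integration formula. It is complete at the end of Section 3.

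Another route to Theorem \ref{main} is the doubling method. One identifies $L^2_-(G)$ with a unitary degenerate principal series of $Mp(2n,\mb R)$ (compare \cite{he2}) and invokes the structure of that representation, due to Kudla-Rallis \cite{kr} and Lee-Zhu \cite{lz}. The closest antecedent of our argument is the work of Kashiwara and Vergne \cite{kv} on such representations. The idea of sorting functions on symmetric matrices by the signature on the support of their Fourier transforms, and of relating the pieces to $O(p,q)$, goes back to them. Our proof can be viewed as carrying out this idea on $G$ itself, so that neither the doubled group nor any result about its representations enters. In a related direction, Sakellaridis \cite{sa} obtained the Plancherel decomposition of the oscillator representation under a dual pair, and Adams and Barbasch \cite{ab} determined the Howe correspondence for $(\meta,O(p,q))$. We use none of these results.

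Let $\Pi^2_-$ be the set of classes of irreducible genuine tempered representations of $G$. Let $\Pi^2_{p,q}$ be the support of $\omega_{p,q}$, that is, the set of classes of irreducible unitary representations weakly contained in it. In Section 4 we recover Theorem 1.4 and Corollary 1.1 of \cite{he} as well.

\begin{thm}[Signature]\label{signature}
As $p$ runs over either parity class, the sets $\Pi^2_{p,2n+1-p}$ partition $\Pi^2_-$. Each genuine discrete series representation embeds in $\omega_{p,2n+1-p}$ for exactly one $p$ in that class.
\end{thm}

For this we need one further tool, the Kunze-Stein inequality. We show that the decomposition of $L^2_-(G)$ splits the genuine part of the reduced $C^*$-algebra. Ideals of this kind were studied over nonarchimedean fields by Mesland and \c{S}eng\"un \cite{ms}. The description of $U(2n)$-types in \cite{he} is bypassed here rather than reproved, and we do not revisit the applications to Howe duality given there.

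\section{Coordinates on $\meta$}

\subsection{Setting}

Write $S\in E$ in $n\times n$ blocks as
$$S=\mat{a&b\\ b^t&c},$$
and let $E^\circ$ be the set where $\det b\ne0$. Put $\ell(a)=\mat{I&0\\ a&I}$ and $b^{-t}=(b^t)^{-1}$. For $S\in E^\circ$ define
$$\gamma(S)=\ell(a)\mat{0&-b^{-t}\\ b&0}\ell(c)\in\xin .$$
Then $\gamma$ is a diffeomorphism onto the set of symplectic matrices $\mat{A&B\\ C&D}$ with $\det B\neq0$. Its inverse is $a=DB^{-1}$, $b=-B^{-t}$, $c=B^{-1}A$. Let $G^\circ$ be the preimage of this set in $G$. It is open and its complement has measure zero. For $g\in G^\circ$ lying over $\gamma(S)$ we write $S=S(g)$.

We realize $\omega$ on $L^2(\mb R^n)$ and recall three standard facts; see Chapters 1 and 4 of \cite{fo}. The opposite sign convention for $\omega$ interchanges $p$ and $q$, which leaves Theorems \ref{main} and \ref{signature} unchanged.
\begin{enumerate}
\item For $g\in G^\circ$ and a Schwartz function $u$,
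\begin{equation}\label{kernel}
\omega(g)u(x)=\mu(g)\int_{\mb R^n}e^{\pi i(x^tax+2x^tby+y^tcy)}u(y)\,dy .
\end{equation}
Here $\mu$ is a smooth odd function on $G^\circ$ with $\mu^2=i^n\det b$.
\item An element over $\diag(h,h^{-t})$, $h\in GL(n,\mb R)$, acts by $u(x)\mapsto\pm(\det h)^{-1/2}u(h^{-1}x)$.
\item The preimage $K$ of $U(n)$ commutes with the Hermite operator $|x|^2-\Delta/4\pi^2$. The polynomials of the Fock model correspond to the functions $P(x)e^{-\pi|x|^2}$ with $P$ a polynomial.
\end{enumerate}

\subsection{The Invariant Measure}

\begin{lem}\label{haar}
In the coordinate $S$, the Haar measure of $\xin$ is a constant multiple of $|\det b|^{-m}dS$.
\end{lem}
Proof: Left and right multiplication by the matrices $\ell(\cdot)$ translate $a$ and $c$. Left multiplication by $\diag(h^{-t},h)$ sends $(a,b,c)$ to $(hah^t,hb,c)$, a linear map with Jacobian $|\det h|^{n+1}|\det h|^n=|\det h|^m$. All these maps preserve both $|\det b|^{-m}dS$ and the Haar measure, which is bi-invariant. Together they act transitively on $E^\circ$. So the ratio of the two smooth densities is constant. Q.E.D.

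\medskip
We normalize $dg$ on $G$ so that its image under $g\mapsto S(g)$ is $|\det b|^{-m}dS$.

\subsection{An Isometry Between $L^2(E)$ and $L^2_-(G)$}

For a finite complex measure $\nu$ on $E$ put
$$\widehat\nu(S)=\int_Ee^{\pi i\,\tr(ST)}\,d\nu(T).$$
Normalize Lebesgue measure $dT$ so that $\psi\mapsto\widehat\psi=\widehat{\psi\,dT}$ extends to a unitary operator from $L^2(E,dT)$ onto $L^2(E,dS)$. Define
$$(\Phi\psi)(g)=\mu(g)^m\,\widehat\psi(S(g)).$$

\begin{lem}\label{iso}
The map $F\mapsto\mu^m\,(F\circ S)$ is unitary from $L^2(E,dS)$ onto $L^2_-(G)$. Hence $\Phi$ is unitary.
\end{lem}
Proof: Since $\mu^m$ is odd and nowhere zero, the odd functions on $G^\circ$ are exactly the products $\mu^m\,(F\circ S)$. The factor $|\mu^m|^2=|\det b|^m$ cancels the density in Lemma \ref{haar}. Q.E.D.

\section{Matrix Coefficients of $\omega_{p,q}$}

We realize $\omega^*$ by $u\mapsto\overline{\omega(g)\bar u}$. Then $\omega_{p,q}$ acts on $L^2(X)$, where $X$ is the space of real $n\times m$ matrices, with one tensor factor for each column. The space $\mc P_{p,q}$ is the span of the Hermite functions on $X$, and it is dense in the Schwartz space $\mc S(X)$. We use the notation $M_{u,v}$ for all $u,v\in L^2(X)$. These functions are odd because $m$ is odd.

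\subsection{An Estimate}

The estimate below is well known; compare \cite{ho} and \cite{he}.

\begin{lem}\label{estimate}
The map $(u,v)\mapsto M_{u,v}$ is continuous from $\mc S(X)\times\mc S(X)$ to $L^2_-(G)$. The space $cl(\mc M_{p,q})$ is the closed span of its image, and is stable under left and right translations.
\end{lem}
Proof: Let $L$ be the Hermite operator on $X$. The norms $|u|_j=\|L^ju\|_2$ define the topology of $\mc S(X)$, and $K$ preserves each of them. Fix $j$ so that $\|u\|_1+\|u\|_\infty\le C|u|_j$.

Every $g\in G$ has the form $k_1a_tk_2$, where $k_1,k_2\in K$ and $a_t$ lies over $\diag(e^t,e^{-t})$ with $t=\diag(t_1,\ldots,t_n)$, $t_1\ge\cdots\ge t_n\ge0$. In particular $G$ preserves $\mc S(X)$. Put $\sigma=\sum t_i$. Since $a_t$ acts by a dilation times a scalar of modulus $e^{-m\sigma/2}$,
$$|M_{u,v}(k_1a_tk_2)|\le e^{-m\sigma/2}\,\|\omega_{p,q}(k_2)u\|_\infty\,\|\omega_{p,q}(k_1^{-1})v\|_1\le C^2e^{-m\sigma/2}|u|_j|v|_j .$$
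The Haar density in these coordinates (\cite{kn}, Chapter V) is a constant times
$$\prod_{i<l}\sinh(t_i-t_l)\sinh(t_i+t_l)\prod_i\sinh 2t_i\le e^{2n\sigma}.$$
As $e^{(2n-m)\sigma}=e^{-\sigma}$ is integrable, $\|M_{u,v}\|_2\le C'|u|_j|v|_j$. The second assertion follows from the density of $\mc P_{p,q}$. The third follows from
$$M_{u,v}(g_1^{-1}gg_2)=M_{\omega_{p,q}(g_2)u,\,\omega_{p,q}(g_1)v}(g).$$
Q.E.D.

\subsection{The Gram Map}

Let $Z$ be the space of real $2n\times m$ matrices $z=\mat{x\\ y}$, with $x,y\in X$. Put $I_{p,q}=\diag(I_p,-I_q)$ and
$$Q:Z\to E,\qquad Q(z)=zI_{p,q}z^t .$$
Thus $Q(z)$ is the Gram matrix of the rows of $z$ in the quadratic space $\mb R^{p,q}$.

\begin{lem}\label{gram}
The invertible matrices in $Q(Z)$ are exactly those in $\Omega_q$, and $Q$ is a submersion at every point of $Q^{-1}(\Omega_q)$.
\end{lem}
Proof: If $Q(z)$ is invertible, the rows of $z$ are a basis of a nondegenerate hyperplane in $\mb R^{p,q}$. The orthogonal line is positive or negative, so $Q(z)$ has $q$ or $q-1$ negative eigenvalues. Conversely, each signature occurring in $\Omega_q$ is obtained by omitting one vector from the standard basis. Since $Q(hz)=hQ(z)h^t$ for $h\in GL(2n,\mb R)$, Sylvester's law gives all of $\Omega_q$. Finally, let $T=Q(z)$ be invertible and $Y\in E$. The derivative of $Q$ at $z$ in the direction $\frac12YT^{-1}z$ is $Y$. Q.E.D.

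\subsection{The Orthogonal Decompositions}

Proof of Theorem \ref{fourier}: Let $q$ be even and $u,v\in\mc S(X)$. Apply (\ref{kernel}) in the first $p$ columns and its complex conjugate in the other $q$. For $g\in G^\circ$ and $S=S(g)$ this gives
$$M_{u,v}(g)=\mu(g)^p\,\overline{\mu(g)}^{\,q}\int_Ze^{\pi i\,\tr(SQ(z))}\,u(y)\overline{v(x)}\,dz .$$
Since $\bar\mu^2=(-1)^n\mu^2$, the factor in front is $(-1)^{nq/2}\mu^m$. Therefore
\begin{equation}\label{key}
M_{u,v}=(-1)^{nq/2}\,\mu^m\,(\widehat\nu_{u,v}\circ S),
\end{equation}
where $\nu_{u,v}$ is the push-forward under $Q$ of the finite measure $u(y)\overline{v(x)}\,dz$.

By Lemmas \ref{iso} and \ref{estimate}, $\widehat\nu_{u,v}$ is square integrable. Hence $\nu_{u,v}=\psi_{u,v}\,dT$ with $\psi_{u,v}\in L^2(E)$, and (\ref{key}) reads $M_{u,v}=\pm\Phi\psi_{u,v}$. The singular matrices form a null set, so Lemma \ref{gram} shows that $\psi_{u,v}\in L^2(\Omega_q)$.

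It remains to see that the $\psi_{u,v}$ span a dense subspace of $L^2(\Omega_q)$. Let $\eta\in L^2(\Omega_q)$ be orthogonal to all of them. Represent $\eta$ by a Borel function vanishing off $\Omega_q$. For nonnegative $u,v\in C_c^\infty(X)$,
$$\int_Z|\eta(Q(z))|\,u(y)v(x)\,dz=\int_E|\eta|\,\psi_{u,v}\,dT<\infty ,$$
so $\eta\circ Q$ is locally integrable. For arbitrary $u,v\in C_c^\infty(X)$ we then have
$$\int_Z\overline{\eta(Q(z))}\,u(y)\overline{v(x)}\,dz=(\psi_{u,v},\eta)=0 .$$
Thus $\eta\circ Q=0$ almost everywhere. By Lemma \ref{gram}, every $T\in\Omega_q$ has a preimage near which $Q$ is a coordinate projection in suitable charts. By Fubini's theorem, $\eta=0$ almost everywhere near $T$. Hence $\eta=0$. Q.E.D.

\medskip
\noindent Proof of Theorem \ref{main}: Square integrability and invariance are in Lemma \ref{estimate}. The sets $\Omega_0,\Omega_2,\ldots,\Omega_{2n}$ partition the invertible matrices in $E$, so
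$$L^2(E)=\bigoplus_{q\ even}L^2(\Omega_q).$$
Applying $\Phi$ gives the decomposition for odd $p$. Complex conjugation is an antiunitary map of $L^2_-(G)$ onto itself that carries $\mc M_{p,q}$ onto $\mc M_{q,p}$. This gives the decomposition for even $p$. Q.E.D.

\medskip
The Gram-Schmidt process, applied in each $\mc M_{p,q}$, now yields an orthonormal basis of $L^2_-(G)$ made of finite sums of matrix coefficients, as in \cite{he}.

\section{The Signature of a Tempered Representation}

Let $R$ be the right regular representation on $L^2_-(G)$. An irreducible unitary representation $\pi$ belongs to the support of a unitary representation $\tau$ when $\ker\tau\subseteq\ker\pi$ in $C^*(G)$. The tempered dual is the support of $L^2(G)$, so $\Pi^2_-$ is the support of $R$. Orthogonal summands of $R$ can have overlapping supports, and we must show that ours do not.

\subsection{Comparison of $\omega_{p,q}$ with $cl(\mc M_{p,q})$}

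\begin{lem}\label{compare}
The representations $\omega_{p,q}$ and $R|_{cl(\mc M_{p,q})}$ have the same support and, up to equivalence, the same irreducible subrepresentations.
\end{lem}
Proof: Fix $v\in\mc S(X)$. The map $u\mapsto M_{u,v}$ from $\mc S(X)$ to $cl(\mc M_{p,q})$ intertwines $\omega_{p,q}$ with $R$. Since $\sup|M_{u,v}|\le\|u\|_2\|v\|_2$, it is closable, and its closure $T_v$ is given by the same formula. The partial isometry $U_v$ in the polar decomposition of $T_v$ is a bounded intertwining operator, with the same kernel and the same closed range as $T_v$. The ranges of the $U_v$ span a dense subspace of $cl(\mc M_{p,q})$. Their kernels intersect in zero, because $M_{u,v}(1)=(u,v)$.

It follows that an element of $C^*(G)$ annihilates one of the two representations exactly when it annihilates the other. It also follows that some $U_v$ or $U_v^*$ is nonzero on any given irreducible subrepresentation of either one. Schur's lemma then embeds that subrepresentation in the other. Q.E.D.

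\subsection{An $L^r$ Estimate for the Projections}

For even $q$, let $P_q$ be the orthogonal projection onto $cl(\mc M_{p,q})$. By Theorem \ref{fourier}, $P_q\Phi\phi=\Phi(1_{\Omega_q}\phi)$.

\begin{lem}\label{lr}
There is an $r\in(1,2)$ such that $P_qf\in L^r(G)$ for every odd $f\in C_c^\infty(G^\circ)$.
\end{lem}
Proof: The quotient $f/\mu^m$ is a function in $C_c^\infty(E^\circ)$, so $f=\Phi\phi$ with $\phi$ a Schwartz function. Put $\psi=1_{\Omega_q}\phi$ and $F=\widehat\psi$. Both are bounded.

Fix a nonzero $e\in E$. On a line parallel to $e$, either $\det$ vanishes identically, and then so does $\psi$, or $\det$ has at most $2n$ zeros and $1_{\Omega_q}$ is constant on each complementary interval. So the variation of $\psi$ on the line is at most $(4n+1)\int|\partial_e\phi|$, the integral being taken along the line. Integrating over all such lines gives $\|\psi(\cdot+te)-\psi\|_1\le Ct$ for $t>0$. As $\psi$ is bounded and square integrable, Plancherel's theorem yields
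$$\int_E|F(S)|^2\,|e^{\pi it\,\tr(Se)}-1|^2\,dS=\|\psi(\cdot+te)-\psi\|_2^2\le C\min(t,1).$$
Integrate against $t^{-3/2}dt$ over $(0,\infty)$. We find $\int|F|^2|\tr(Se)|^{1/2}dS<\infty$. Letting $e$ run over a basis, we obtain
$$\int_E|F|^2w\,dS<\infty,\qquad w(S)=(1+|S|)^{1/2}.$$

Let $N=\dim E$, $\kappa=2N+2$ and $r=2-1/(\kappa m)$. Since $F$ is bounded, $|F|^r\le C|F|^{2-2/\kappa}$. By Lemma \ref{haar} and H\"older's inequality,
\begin{align*}
\int_G|P_qf|^rdg&=\int_E|F|^r|\det b|^{-1/(2\kappa)}dS\\
&\le C\Big(\int_E|F|^2w\,dS\Big)^{1-1/\kappa}\Big(\int_E\frac{|\det b|^{-1/2}\,dS}{(1+|S|)^{N+1/2}}\Big)^{1/\kappa}.
\end{align*}
The function $|\det b|^{-1/2}$ is locally integrable. Indeed, $|\det b|$ is the product of the distances from each column to the span of the preceding ones, and one integrates column by column, starting from the last. By homogeneity its integral over $|S|\le s$ is $O(s^N)$ for $s\ge1$. So the last integral converges. Q.E.D.

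\subsection{Tempered and Discrete Series Representations}

We use the Kunze-Stein inequality, proved in general by Cowling \cite{co}: on a connected semisimple Lie group with finite center, for $1\le r<2$,
\begin{equation}\label{ks}
\|\xi*f\|_2\le C_r\|\xi\|_2\|f\|_r .
\end{equation}

\medskip
\noindent Proof of Theorem \ref{signature}: Passing to contragredients interchanges $\omega_{p,q}$ and $\omega_{q,p}$, and it preserves both $\Pi^2_-$ and the genuine discrete series. So we may take $q$ even.

Let $\mc A=R(C^*(G))$, and write $\rho(f)\xi=\xi*f$ for $\xi\in L^2_-(G)$. Even functions act by zero on $L^2_-(G)$, and $G^\circ$ has full measure. Hence $\mc A$ is the norm closure of the operators $\rho(f)$ with $f$ odd in $C_c^\infty(G^\circ)$.

Take such an $f$. Since $P_q$ commutes with left translations, $P_q(\xi*f)=\xi*P_qf$ for odd $\xi\in C_c(G)$. By Lemma \ref{lr} and (\ref{ks}), $\rho(P_qf)$ is bounded and is a norm limit of operators $\rho(f_i)$ with $f_i\in C_c(G)$. Thus
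$$P_q\rho(f)=\rho(P_qf)\in\mc A ,$$
and so $P_q\mc A\subseteq\mc A$. The $P_q$ also commute with right translations, hence with $\mc A$. By Theorem \ref{main},
$$\mc A=\bigoplus_{q\ even}P_q\mc A$$
is a finite direct sum of closed two-sided ideals.

The irreducible representations of $\mc A$ are the members of $\Pi^2_-$, and each of them is nonzero on exactly one summand. The kernel of the action of $\mc A$ on $cl(\mc M_{p,q})$ is the sum of the summands other than $P_q\mc A$. So the representations that are nonzero on $P_q\mc A$ form the support of $cl(\mc M_{p,q})$, which is $\Pi^2_{p,q}$ by Lemma \ref{compare}. This proves the first assertion.

A genuine discrete series representation $D$ embeds in $L^2_-(G)$, and some $P_q$ is nonzero on its image. So $D$ embeds in $cl(\mc M_{p,q})$, and by Lemma \ref{compare} it embeds in $\omega_{p,q}$. A subrepresentation belongs to the support, so the first assertion shows that $q$ is unique. Q.E.D.

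\end{document}
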